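\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Prime power gaps with an even exponent : almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all primes $q\le X$, with $O_\eps(X^\eps)$ exceptions, we find every solution of
$$
x^2+q^\alpha=y^n
$$
in positive integers with $q\nmid x$, $n\ge 3$ and at least one of $\alpha$, $n$ even.
The solutions come from two explicit identities, and for a set of primes of density one
there are none. Bennett and Siksek solved the equation for $q<100$, and for $q<1000$ when
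$\alpha$ is even. Our proof uses linear forms in logarithms, an auxiliary polynomial in many
variables and the $p$-adic determinant method. It requires no machine computation.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

The {\it Lebesgue--Nagell} equation $x^2+D=y^n$ asks when $D$ is the gap between a square
and a higher power. We take $D$ to be a power of a prime $q$ and study
\begin{equation}\label{eqn:plus}
x^2+q^\alpha=y^n, \qquad x,y,\alpha\ge 1, \quad n\ge 3, \quad q\nmid x.
\end{equation}
Bennett and Siksek \cite[Theorems 1 and 4]{BS} solved \eqref{eqn:plus} for $q<100$ and, when
$\alpha$ is even, for $q<1000$. The second of these results extends work of Le \cite{Le} and
of B\'erczes and Pink \cite{BePi}. Further equations of this kind have since been solved by
Bennett, Michaud-Jacobs and Siksek \cite{BMS}, Cazorla Garc\'ia \cite{Caz} and Lombardo
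\cite{Lom}. Each of these complete solutions concerns a finite list of values of the
parameters.

We replace the finite list by almost all primes, provided one of the two exponents is even.
Both exponents remain unbounded. Call a set of primes \textbf{negligible} if, for every
$\eps>0$, it has $O_\eps(X^\eps)$ elements up to $X$.

\begin{thm}\label{thm:main}
For every prime $q$ outside a negligible set, the solutions to \eqref{eqn:plus} with
$\alpha n$ even are exactly those of the following two kinds.
\begin{enumerate}
\item[(i)] $\alpha=1$, $n=2m$, $q=2y^m-1$ and $x=y^m-1$.
\item[(ii)] $\alpha=2$, $n$ is an odd prime and, for some even integer $a>0$,
$$
q=\lvert \operatorname{Im}(a+i)^n\rvert, \qquad
x=\lvert\operatorname{Re}(a+i)^n\rvert, \qquad y=a^2+1.
$$
\end{enumerate}
\end{thm}

Some exceptions are necessary. By \cite[Theorem 1]{BS}, those below $100$ are
$2,3,7,23,41$ and $97$; for instance $46^2+3^4=13^3$ and $6083^2+23^3=78^4$. We know of no
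earlier result that solves the case of even $\alpha$ for infinitely many primes $q$.

The primes in (i) and (ii) are themselves sparse. Combined with the classical descent in
$\Q(\sqrt{-q})$, this gives a statement about all solutions of \eqref{eqn:plus}.

\begin{thm}\label{thm:count}
For all but $O(X^{1/2}/\log X)$ primes $q\le X$, every solution to \eqref{eqn:plus} has
$\alpha$ and $n$ odd, and either $y$ is even or each prime factor of $n$ divides the class
number of $\Q(\sqrt{-q})$.
\end{thm}

The bound $X^{1/2}/\log X$ is best possible if $2y^2-1$ is prime as often as the
Bateman--Horn conjecture predicts. Our arguments also apply to the companion equation
\begin{equation}\label{eqn:minus}
x^2-q^\alpha=y^n, \qquad x,y,\alpha\ge 1, \quad n\ge 3, \quad q\nmid x,
\end{equation}
though here we need a parity condition upon $y$ when $n$ is odd.

\begin{thm}\label{thm:minus}
For every prime $q$ outside a negligible set, the solutions to \eqref{eqn:minus} with $n$
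even, or with $\alpha$ even and $y$ odd, are exactly those of the following two kinds.
\begin{enumerate}
\item[(i)] $\alpha=1$, $n=2m$, $q=2y^m+1$ and $x=y^m+1$.
\item[(ii)] $\alpha=2$, $n$ is an odd prime and, for some even integer $a>0$,
$$
2q=(a+1)^n-(a-1)^n, \qquad 2x=(a+1)^n+(a-1)^n, \qquad y=a^2-1.
$$
\end{enumerate}
\end{thm}

One would like to know that \eqref{eqn:plus} has no solutions whatever for almost all primes
$q$. We do not prove this: the two possibilities left by Theorem~\ref{thm:count} are beyond
our method.

\bigskip

The main case is that of $\alpha=2k$ and odd $n$. As in \cite{BS}, the Primitive Divisor
Theorem \cite{BHV} reduces \eqref{eqn:plus} to $\operatorname{Im}(a+i)^n=\pm q^k$, with $n$
dividing $q\pm 1$. We must show that $k\ge 2$ is possible for very few $q$, and this takes
three steps.
\begin{itemize}
\item Linear forms in logarithms, applied in the quartic field $\Q(i,\sqrt n)$, bound $k$ by a
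polynomial in $n$ and $\log q$.
\item An auxiliary polynomial shows that $n\le q^\eps$ for large $q$. The construction follows
the equivariant Thue--Siegel method of Bombieri \cite{Bom}. The box argument with which it
begins is adapted from Pasten \cite{Pas}. The zero estimate uses the chain of subvarieties of
Philippon \cite{Phi} and Faltings \cite{Fal}, together with Canny's perturbed resultant
\cite{Can}. This step is only a tool here, and we claim no priority for bounds of its type.
\item For each remaining pair $(n,k)$, the points $(a,q)$ lie on a plane curve. We count them by
Heath-Brown's $p$-adic form \cite{HB} of the method of Bombieri and Pila \cite{BoPi}.
\end{itemize}

\bigskip

Section~\ref{sec:background} collects the results we need from transcendence theory, and
Section~\ref{sec:neven} applies them to even $n$. In Section~\ref{sec:reduction}, we pass to
even $\alpha$ and carry out the first of the three steps. The zero estimate is proved in
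Section~\ref{sec:zero} and used in Section~\ref{sec:upper} to bound $n$.
Section~\ref{sec:proofs} contains the counting argument and the proofs of the three theorems.

%------------------------------
\section{Linear forms in logarithms : some background}\label{sec:background}
%------------------------------

We write $h(\cdot)$ for the absolute logarithmic height. The following form of Baker's
inequality is contained in the work of Matveev \cite{Mat}.

\begin{thm}[Baker]\label{thm:Baker}
Let $\alpha_1,\dots,\alpha_s\in\Q(i)^*$, and let $b_1,\dots,b_s$ be integers of absolute value
at most $B$, where $B\ge 2$. If $\alpha_1^{b_1}\cdots\alpha_s^{b_s}\ne 1$, then
$$
-\log\lvert \alpha_1^{b_1}\cdots\alpha_s^{b_s}-1\rvert
\; \ll_s \; \log B\cdot\prod_{j=1}^s\max\{1,h(\alpha_j)\}.
$$
\end{thm}

We also need a version for $S$-units in a varying field.

\begin{lem}\label{lem:Sunit}
Let $M\subset\C$ be a quartic field of discriminant $\Delta$, and let $q$ be an odd prime. If
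$\xi\in M^*$ is a unit at all primes not dividing $q$, and $\xi\ne 1$, then
$$
-\log\lvert\xi-1\rvert \; \ll \;
\lvert\Delta\rvert^{1/2}(\log\lvert\Delta\rvert)^3(\log q)^4\,\log\max\{2,h(\xi)\},
$$
with an absolute implied constant.
\end{lem}
\begin{proof}
Let $S$ consist of the infinite places of $M$ and those above $q$, so that $\#S\le 8$. By
\cite[Theorem 4.2.1]{EG}, the left-hand side is $\ll \Theta\log\max\{2,h(\xi)\}$, where
$\Theta$ is the product of the heights of any system of fundamental $S$-units. By
\cite[Proposition 4.3.9]{EG}, some such system has $\Theta\ll R_S$, the $S$-regulator. Finally
$R_S\ll h_MR_M(\log q)^4$, where $h_M$ and $R_M$ are the class number and regulator, and
$h_MR_M\ll\lvert\Delta\rvert^{1/2}(\log\lvert\Delta\rvert)^3$; see
\cite[(1.8.4) and (1.5.2)]{EG}.
\end{proof}

The next theorem is due to Schinzel and Tijdeman \cite{ST}. The bound in (ii) follows from
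the explicit version of B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem 2.3]{BEG}.

\begin{thm}[Schinzel and Tijdeman]\label{thm:ST}
Let $f\in\Z[T]$ have degree $m\ge 2$ and no repeated roots, and let $b$ be a nonzero integer.
Consider the equation $f(a)=bz^k$ in integers $a$, $z\ge 2$ and $k\ge 2$.
\begin{enumerate}
\item[(i)] There are only finitely many solutions $(a,z,k)$ with $(m,k)\ne(2,2)$.
\item[(ii)] If $b$ and the coefficients of $f$ are at most $H$ in absolute value, then every
solution has $\log k\ll m\log(mH)$, with an absolute implied constant.
\end{enumerate}
\end{thm}

The case $(m,k)=(2,2)$ will arise only through the Pell equations $q^2-2a^2=\pm1$ and
$q^2-3a^2=\pm1$. These have $O(\log X)$ solutions with $q\le X$, so the primes satisfying them
form a negligible set.

%------------------------------
\section{The equation $x^2\pm q^\alpha=y^n$ with $n$ even}\label{sec:neven}
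%------------------------------

From now on $q\ge 5$. Let $n=2m$, and put $\nu=1$ for \eqref{eqn:plus} and $\nu=-1$ for
\eqref{eqn:minus}. The positive integers $\nu(y^m-x)$ and $y^m+x$ have product $q^\alpha$, and
$q$ does not divide both. The smaller is therefore $1$, so that $x=y^m-\nu$ and
\begin{equation}\label{eqn:neven}
q^\alpha+\nu=2y^m, \qquad m\ge 2, \quad y\ge 2.
\end{equation}
When $\alpha=1$, this is case (i) of Theorem~\ref{thm:main} or Theorem~\ref{thm:minus}.

\begin{prop}\label{prop:neven}
The primes $q$ for which \eqref{eqn:neven} has a solution with $\alpha\ge 2$ form a negligible
set.
\end{prop}
\begin{proof}
Fix $0<\eps<1/2$ and suppose $q\le X$. The case $\alpha=m=2$ is a Pell equation. Apart from
this, Theorem~\ref{thm:ST} with $f=2T^m-1$ leaves finitely many solutions with $m\le 1/\eps$.
The same theorem with $f=T^2+\nu$ and $b=2$ leaves finitely many with $\alpha$ even and
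$m\ge 3$. So assume that $\alpha$ is odd and $m>1/\eps$.

Write $\alpha=tm+r$ with $0\le r<m$. Then
$$
2q^{-r}(y/q^t)^m-1=\nu q^{-\alpha}
\; \; \mbox{ and } \; \; 2\le\max\{y,q^t\}\le q^{\alpha/m}.
$$
Theorem~\ref{thm:Baker} gives $\alpha\log q\ll \log m\cdot\log q\cdot(\alpha/m)\log q$, whence
$m\ll(\log q)^2$. Part (ii) of Theorem~\ref{thm:ST}, with $f=2T^m-1$, now yields
\begin{equation}\label{eqn:alpharoot}
\alpha^{1/m}\le m^{O(1)}\ll_\eps X^\eps.
\end{equation}

Let $\ell$ be a prime factor of $(q+\nu)/2$. As $\alpha$ is odd, $\ell$ divides $y$, and the
usual formula for the valuation of $q^\alpha+\nu$ gives
$$
m\le\ord_\ell\left(\frac{q^\alpha+\nu}{2}\right)
=\ord_\ell\left(\frac{q+\nu}{2}\right)+\ord_\ell(\alpha).
$$
Writing $\Rad$ for the product of the distinct prime factors, we deduce from
\eqref{eqn:alpharoot} that
$$
\Rad\left((q+\nu)/2\right)\le(\alpha q)^{1/m}\ll_\eps X^{2\eps}.
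$$
The number of positive integers $N\le X$ with a given radical $\rho$ is at most
$$
\sum_{\Rad(N)=\rho}(X/N)^\eps=X^\eps\prod_{\ell\mid\rho}(\ell^\eps-1)^{-1}\ll_\eps X^\eps.
$$
Hence there are $O_\eps(X^{3\eps})$ possibilities for $q$.
\end{proof}

%------------------------------
\section{The equation $x^2\pm q^{2k}=y^n$ with $y$ and $n$ odd : an upper bound for $k$}
\label{sec:reduction}
%------------------------------

Put $\omega=i$ for \eqref{eqn:plus} and $\omega=1$ for \eqref{eqn:minus}. For an odd prime
$n$, let
$$
f_n(T)=\frac{(T+\omega)^n-(T-\omega)^n}{2\omega}\in\Z[T].
$$
This polynomial has degree $n-1$ and no repeated roots, and $f_n(T)\equiv\pm1\pmod n$.

\begin{lem}\label{lem:reduction}
Suppose that \eqref{eqn:plus} or \eqref{eqn:minus} holds with $\alpha=2k$, with $y$ and $n$
odd, and with $q\ge 5$. Suppose also that $(q^2-1)/3$ is not a square. Then $n$ is prime and
$y=a^2-\omega^2$, where
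\begin{equation}\label{eqn:super}
f_n(a)=\pm q^k, \qquad a>0 \mbox{ even}.
\end{equation}
\end{lem}
\begin{proof}
For prime $n$, this is proved in \cite[Section 5]{BS} when $\omega=i$ and in
\cite[Proposition 3.1]{BS} when $\omega=1$; here $a$ is even because $y$ is odd. In general,
apply those results to a prime factor $p$ of $n$, to obtain $y^{n/p}=a^2-\omega^2$. By
Lebesgue's theorem \cite{Leb}, $a^2+1$ is not a perfect power. Nor is $a^2-1$, since $a-1$ and
$a+1$ are coprime and differ by $2$. Thus $n=p$.
\end{proof}

Consider any solution of \eqref{eqn:super} with $n$ an odd prime, and set
$$
\beta=a+\omega, \qquad \beta'=a-\omega, \qquad \gamma=\beta/\beta'.
$$
The Gaussian integers $\beta$ and $\beta'$ are coprime, and
\begin{equation}\label{eqn:beta}
\beta^n-\beta'^{\,n}=\pm 2\omega q^k.
\end{equation}
In particular, both are coprime to $q$. We have
$\lvert\beta\rvert\ge\max\{2,\lvert\beta'\rvert\}$, so that $h(\gamma)=\log\lvert\beta\rvert$
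and $q^k\le\lvert\beta\rvert^n$.

\begin{lem}\label{lem:size}
There is an absolute constant $n_1\ge 8$ such that $\lvert\beta\rvert^n\le q^{2k}$ whenever
$n\ge n_1$.
\end{lem}
\begin{proof}
By \eqref{eqn:beta} and Theorem~\ref{thm:Baker},
$\;2q^k=\lvert\beta\rvert^n\lvert\gamma^{-n}-1\rvert\ge\lvert\beta\rvert^{\,n-O(\log n)}$.
\end{proof}

\begin{lem}\label{lem:kbound}
We have $\log\lvert\beta\rvert\ll n^2(\log q)^5$ and $k\ll n^3(\log q)^4$, with absolute
implied constants.
\end{lem}
\begin{proof}
As $q^k\le\lvert\beta\rvert^n$, the second bound follows from the first. For the first we may
suppose that $\lvert\beta'\rvert\ge n^2$. Let $\zeta$ be a primitive $n$-th root of unity and
$\chi$ the quadratic character modulo $n$. The products
$$
A_+=\prod_{\chi(j)=1}(\beta-\zeta^j\beta') \; \; \mbox{ and } \; \;
A_-=\prod_{\chi(j)=-1}(\beta-\zeta^j\beta')
$$
are integers of $M=\Q(i,\sqrt n)$, a quartic field of discriminant $16n^2$, and
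$A_+A_-=\pm q^k$. Also $\prod_j(1-\zeta^j)^{\chi(j)}$ is a unit of $M$. Therefore
$$
\xi=\prod_{j=1}^{n-1}\left(1+\frac{\gamma-1}{1-\zeta^j}\right)^{\chi(j)}
=\frac{A_+}{A_-}\,\prod_{j=1}^{n-1}(1-\zeta^j)^{-\chi(j)}
$$
lies in $M$ and is a unit away from $q$.

If $\xi=1$, then a prime of $\Q(i,\zeta)$ above $q$ divides both $A_+$ and $A_-$. It then
divides $(\zeta^j-\zeta^l)\beta'$ for some $j\not\equiv l\pmod n$, which forces $q=n$. This is
impossible since $f_n(a)\equiv\pm1\pmod n$. So $\xi\ne 1$.

From $\lvert\gamma-1\rvert=2/\lvert\beta'\rvert$ and $\lvert1-\zeta^j\rvert\ge 4/n$, we find
that $\lvert\xi-1\rvert\ll n^2/\lvert\beta\rvert$. Moreover
$h(\xi)\ll n\log\lvert\beta\rvert$. Lemma~\ref{lem:Sunit} thus gives
$$
\log\lvert\beta\rvert\ll n(\log n)^3(\log q)^4\log\left(n\log\lvert\beta\rvert\right),
$$
which implies the stated bound.
\end{proof}

%------------------------------
\section{Resultants and a zero estimate}\label{sec:zero}
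%------------------------------

For a complex polynomial $F$, let $\lVert F\rVert$ be the sum of the absolute values of its
coefficients. Let $e\ge 0$ and $d\ge 1$, and let $\phi_0,\dots,\phi_e$ be polynomials of degree
at most $d$ in $T=(T_1,\dots,T_e)$, whose coefficients may depend upon other variables.
Homogenize them to forms $\Phi_0,\dots,\Phi_e$ of degree $d$ in $T_0,\dots,T_e$, and consider
\begin{equation}\label{eqn:Canny}
\Res(\Phi_0+\tau T_0^d,\;\dots,\;\Phi_e+\tau T_e^d).
\end{equation}
Here $\Res$ is Macaulay's resultant. It is a polynomial over $\Z$ in the coefficients of the
forms, homogeneous of degree
$$
D=(e+1)d^e.
$$
It vanishes exactly when the forms have a common projective zero, and it equals $1$ at
$(T_0^d,\dots,T_e^d)$. So \eqref{eqn:Canny} is monic of degree $D$ in $\tau$. We call the
coefficient of the lowest power of $\tau$ that occurs the \textbf{trailing resultant} of the
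$\phi_j$.

Suppose that the $\phi_j$ have complex coefficients and $\lVert\phi_j\rVert\le B$, where
$B\ge 1$. Looking at the largest coordinate of a common zero, we see that every root $\tau$ of
\eqref{eqn:Canny} has $\lvert\tau\rvert\le B$. The coefficients of \eqref{eqn:Canny} are
therefore at most $(2B)^D$ in absolute value.

\begin{lem}\label{lem:mult}
Let $\phi_0,\dots,\phi_e\in\C[T,s]$ have an isolated common zero of multiplicity $\ell$ at a
point $(T^*,0)\in\C^{e+1}$. Then their trailing resultant $R(s)$ vanishes to order at least
$\ell$ at $s=0$.
\end{lem}
\begin{proof}
Choose $\rho>0$ so that $R(s)\ne0$ for $0<\lvert s\rvert\le\rho$, and fix a sufficiently small
$\tau\ne 0$. By Rouch\'e's theorem, \eqref{eqn:Canny} has exactly $\ord_{s=0}R$ zeros with
$\lvert s\rvert<\rho$, and none with $\lvert s\rvert=\rho$. By conservation of multiplicity,
the perturbed system has $\ell$ zeros, counted with multiplicity, in a small ball about
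$(T^*,0)$ on which $\lvert s\rvert<\rho$.

Both statements survive a further small, generic perturbation of the coefficients, keeping the
degree in $T$ at most $d$ and the degree in $s$ bounded. After this the common zeros are
simple, by Sard's theorem. They also have distinct $s$-coordinates: the triples $(T,T',s)$ with
$T\ne T'$ depend upon $2e+1$ parameters, while vanishing at both $(T,s)$ and $(T',s)$ imposes
$2e+2$ independent linear conditions. These $\ell$ distinct values of $s$ are zeros of the
resultant, so $\ell\le\ord_{s=0}R$.
\end{proof}

Now let $Z=(Z_1,\dots,Z_m)$. For $\kappa\in\Z_{\ge0}^m$ we write
$\lvert\kappa\rvert=\sum\kappa_j$ and
$\partial^\kappa=\prod_j\frac{1}{\kappa_j!}(\partial/\partial Z_j)^{\kappa_j}$.

\begin{prop}\label{prop:zero}
Given $m\ge 1$ and $0<\theta<1$, there is a constant $C=C(m,\theta)\ge1$ with the following
property. Let $n,d\ge 1$ and $r\in\Z^m$. Let $F\in\Z[Z,Y]$ be nonzero, of total degree at most
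$d$ in $Z$ and of degree at most $n$ in $Y$, and suppose that $r\cdot v-s$ has the same residue
modulo $n$ for all monomials $Z^vY^s$ of $F$. Let $z\in(\C^*)^m$ and $\gamma=\beta/\beta'$,
where $\beta$, $\beta'$ are coprime nonzero Gaussian integers. If
$$
\partial^\kappa F(z,\gamma)=0 \quad \mbox{ whenever } \lvert\kappa\rvert\le\theta d,
$$
then at least one of the following holds.
\begin{enumerate}
\item[(a)] $n\log\lvert\beta\rvert\le C(d+\log\lVert F\rVert)$.
\item[(b)] There is a nonzero $(w,t)\in\Z^m\times\Z$ with $\max_j\lvert w_j\rvert\le C$,
$\lvert t\rvert\le Cn/d$ and $r\cdot w\equiv t\pmod n$.
\end{enumerate}
\end{prop}
\begin{proof}
Implied constants depend only upon $m$ and $\theta$. Put $u=\lfloor\theta d/(m+1)\rfloor$, so
that $u+1\gg d$. For $0\le j\le m+1$, let $V_j\subset\C^{m+1}$ be the set of common zeros of
the $\partial^\kappa F$ with $\lvert\kappa\rvert\le ju$. Each $V_j$ contains $(z,\gamma)$ and is
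stable under the map
$$
g:(Z_1,\dots,Z_m,Y)\mapsto(\zeta^{r_1}Z_1,\dots,\zeta^{r_m}Z_m,\zeta^{-1}Y),
$$
where $\zeta$ is a primitive $n$-th root of unity. The local dimensions of these $m+2$ sets at
$(z,\gamma)$ are nonincreasing and lie between $0$ and $m$, so two consecutive ones agree. Hence
for some $j\le m$ there is an irreducible component $W$ of $V_j$ with
$$
(z,\gamma)\in W\subset V_{j+1}.
$$
Every translate $W'$ of $W$ by a power of $g$ is again a component of $V_j$ contained in
$V_{j+1}$, and is defined over $\overline{\Q}$. Write $\dim W=m-e$, where $0\le e\le m$.

\medskip
\noindent{\it Elimination.}
Choose complex numbers $\lambda_{l,\kappa}$ and a complex $m\times e$ matrix $A$, with all these
numbers and entries algebraically independent over $\overline{\Q}$. Set
$$
F_l=\sum_{\lvert\kappa\rvert\le ju}\lambda_{l,\kappa}\,\partial^\kappa F
\qquad (0\le l\le e),
$$
and let $R(Z,Y)$ be the trailing resultant, with respect to $T$, of the polynomials
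$F_l(Z+AT,Y)$. Then $R$ is a nonzero element of the polynomial ring $\Z[\lambda,A,Z,Y]$, and
\begin{equation}\label{eqn:degrees}
\deg_Z R\le Dd, \qquad \deg_Y R\le Dn.
\end{equation}
If all of $\lambda$, $A$, $Z$, $Y$ are replaced by complex numbers of modulus $1$, then each
$F_l(Z+AT,Y)$, as a polynomial in $T$, has norm at most $B=(m+2)^d\lVert F\rVert$. By Cauchy's
inequality, the integer coefficients of $R$ are at most $(2B)^D$ in absolute value.

\medskip
\noindent{\it Multiplicities.}
Let $E=A\C^e\times\{0\}\subset\C^{m+1}$, and put
$$
\ell=\binom{u+e}{e} \; \mbox{ if $Y$ is constant on $W$}, \qquad
\ell=\binom{u+e+1}{e+1} \; \mbox{ otherwise}.
$$
We claim that, for each translate $W'$, the Zariski closure of $W'+E$ is an irreducible
hypersurface along which $R$ vanishes to order at least $\ell$.

As the $\lambda_{l,\kappa}$ are generic, the common zeros of $F_0,\dots,F_e$ outside $V_j$ form
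a set of dimension at most $m-e$. So $W'$ is a component of the zero set of the $F_l$. As $A$ is
generic, $E$ meets the tangent space of $W'$ trivially at every smooth algebraic point. There is
thus a dense open subset $U$ of $W'$ consisting of smooth points which lie on no other component
of that zero set, and whose tangent spaces meet $E$ trivially. If $Y$ is not constant on $W$, we
also require that $dY$ be nonzero on these tangent spaces. It follows that $U+E$ has dimension
$m$, so its closure is an irreducible hypersurface.

Let $P\in U$. Since $W'\subset V_{j+1}$, all derivatives of the $F_l$ with respect to $Z$, of
order at most $u$, vanish on $W'$. In particular, the restriction of $F_l$ to $P+E$ vanishes to
order at least $u+1$ at $P$. If $Y$ is not constant on $W$, we can say more. There are then
local coordinates $(Z_1',\dots,Z_m',Y)$ at $P$ in which $W'$ is given by
$Z_1'=\dots=Z_{e+1}'=0$. On each slice where $Y$ is constant, $F_l$ vanishes to order at least
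$u+1$ at the points of $W'$. So $F_l\in(Z_1',\dots,Z_{e+1}')^{u+1}$, and $F_l$ vanishes to order
at least $u+1$ at $P$ in all $m+1$ variables.

Take $T^*\in\C^e$, put $P^*=P-(AT^*,0)$, and let $\mathbf{v}\in\C^{m+1}$ be a general vector.
The affine space $P+E+\C\mathbf{v}$ is transversal to $W'$ at $P$. Hence the system
$$
F_l\left(P^*+s\mathbf{v}+(AT,0)\right)=0 \qquad (0\le l\le e)
$$
has an isolated zero at $(T,s)=(T^*,0)$. By the last paragraph, its local algebra maps onto
$\C[T]/(T-T^*)^{u+1}$, and onto $\C[T,s]/(T-T^*,s)^{u+1}$ if $Y$ is not constant on $W$. Its
multiplicity is therefore at least $\ell$. For general $\mathbf{v}$, the polynomial
$R(P^*+s\mathbf{v})$ is nonzero, so it is the trailing resultant of this system, and its order at
$s=0$ is the multiplicity of $R$ at $P^*$. By Lemma~\ref{lem:mult}, $R$ has multiplicity at least
$\ell$ at every point of $U+E$. This proves the claim.

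\medskip
\noindent{\it The case where $Y$ is constant on $W$.}
The hypersurfaces in the claim are the $n$ hyperplanes $Y=\zeta^b\gamma$, so
$(Y^n-\gamma^n)^\ell$ divides $R$. Expand $R$ in monomials in $\lambda$, $A$ and $Z$, and let
$R_0\in\Z[Y]$ be a nonzero coefficient. By algebraic independence and Gauss's lemma,
$(\beta'^{\,n}Y^n-\beta^n)^\ell$ divides $R_0$ in $\Z[i][Y]$. The lowest nonzero coefficient of
$R_0$ is then divisible by $\beta^{n\ell}$, whence
$$
n\ell\log\lvert\beta\rvert\le D\log(2B).
$$
Since $\ell\gg d^e\gg D$, we obtain (a).

\medskip
\noindent{\it The case where $Y$ is not constant on $W$.}
Let $G\in\C[Z,Y]$ be a squarefree polynomial defining the union of the hypersurfaces in the
claim. Then $G^\ell$ divides $R$, and now $\ell\gg d^{e+1}\gg Dd$. From \eqref{eqn:degrees},
$$
\deg_Z G\ll 1 \; \; \mbox{ and } \; \; \deg_Y G\ll n/d.
$$
Split $G$ into $n$ parts, sorting its monomials $Z^vY^s$ by the residue of $r\cdot v-s$ modulo
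$n$. As $G$ vanishes on the whole $g$-orbit of $(z,\gamma)$, each part vanishes at $(z,\gamma)$.
No coordinate of this point is zero, so a nonzero part contains at least two monomials. The
difference of their exponents satisfies (b).
\end{proof}

%------------------------------
\section{The equation $x^2\pm q^{2k}=y^n$ with $y$ and $n$ odd : an upper bound for $n$}
\label{sec:upper}
%------------------------------

\begin{prop}\label{prop:upper}
Let $0<\eps<1$. If $q$ is sufficiently large in terms of $\eps$, then every solution to
\eqref{eqn:super} with $n$ an odd prime satisfies
$$
\max\{n,\;k,\;\log a\}\le q^\eps.
$$
\end{prop}
\begin{proof}
Since $\eps$ is arbitrary, Lemma~\ref{lem:kbound} shows that it is enough to bound $n$. Suppose
that $n>q^\eps$. Throughout, $q$ is large and implied constants depend only upon $\eps$. By
Lemma~\ref{lem:size},
\begin{equation}\label{eqn:range}
q^k\le\lvert\beta\rvert^n\le q^{2k} \; \; \mbox{ and so } \; \; n\le 3k\log q.
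\end{equation}
In particular $k$ tends to infinity with $q$. Set
$$
\sigma=\eps/4, \qquad \eta=\sigma/16, \qquad d=\lceil(1+\sigma/4)k\rceil\le 2k,
\qquad L=\lfloor\eta n\rfloor.
$$
Fix $m$ with $\eta(1+\sigma/4)^m\ge 3$, and let $C=C(m,\sigma/4)$ be as in
Proposition~\ref{prop:zero}. Congruences modulo powers of $q$ are taken in the ring of elements
of $\Q(i)$ with denominator coprime to $q$. By \eqref{eqn:beta},
\begin{equation}\label{eqn:order}
\gamma^n\equiv 1\pmod{q^k}.
\end{equation}

\medskip
\noindent{\it The box argument.}
There are at least $q^{2-2\sigma}$ Gaussian integers $\mu$ coprime to $q$ with
$\lvert\mu\rvert\le q^{1-\sigma}$, and they are distinct modulo $q$. Consider the pairs
$(\mu,\rho)$ with $\rho\in\{0,\dots,n-1\}$. For at least $nq^{-2\sigma}>q^{\eps/2}$ of them, the
product $\mu\gamma^\rho$ lies in one and the same class modulo $q$. These pairs have distinct
values of $\rho$.

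From among them choose $(\mu_0,\rho_0),\dots,(\mu_m,\rho_m)$ in turn, and put
$z_j=\mu_j/\mu_0$ and $r_j=\rho_j-\rho_0$. Then
\begin{equation}\label{eqn:box}
z_j\gamma^{r_j}\equiv 1\pmod q \qquad (1\le j\le m).
\end{equation}
We can arrange that
\begin{equation}\label{eqn:norelation}
r\cdot w\not\equiv t\pmod n \quad \mbox{ whenever } \;
0<\max_j\lvert w_j\rvert\le C \; \mbox{ and } \; \lvert t\rvert\le 3C\log q.
\end{equation}
Indeed, $n$ is a prime exceeding $C$. So a pair $(w,t)$ in which $w_j$ is the last nonzero
coordinate of $w$ forbids just one value of $\rho_j$, and only $O(\log q)$ values are forbidden
at each stage.

\medskip
\noindent{\it The auxiliary polynomial.}
For $c\in\Z/n\Z$, let $\mathcal{A}_c$ be the set of $v\in\Z_{\ge0}^m$ with
$\lvert v\rvert\le d$ for which $r\cdot v-c$ is congruent modulo $n$ to an integer
$s(v)\in[0,L]$. Each $v$ with $\lvert v\rvert\le d$ belongs to $L+1\ge\eta n$ of these sets. We
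may therefore fix $c$ so that
$$
\#\mathcal{A}_c\ge\eta\binom{d+m}{m}\ge\frac{3k^m}{m!}\ge 2\binom{k+m-1}{m}.
$$
We ask that $Q(Z)=\sum_{v\in\mathcal{A}_c}b_vZ^v$ vanish to order at least $k$ at
$(1,\dots,1)$. This imposes $\binom{k+m-1}{m}$ linear conditions upon the $b_v$, with integer
coefficients of size at most $2^d$. By Siegel's lemma there is a nonzero integer solution with
$\lvert b_v\rvert\le(d+1)^m2^d$. Define
$$
F(Z,Y)=\sum_{v\in\mathcal{A}_c}b_vZ^vY^{s(v)},
$$
so that $F\ne 0$ and $\log\lVert F\rVert\ll k$.

\medskip
\noindent{\it Vanishing at $(z,\gamma)$.}
Let $\lvert\kappa\rvert\le\sigma k/2$. By \eqref{eqn:order} and the definition of $s(v)$,
$$
\partial^\kappa F(z,\gamma)\equiv\gamma^{\,r\cdot\kappa-c}\,
(\partial^\kappa Q)(z_1\gamma^{r_1},\dots,z_m\gamma^{r_m})\pmod{q^k}.
$$
By \eqref{eqn:box} and the choice of $Q$, the right-hand side is divisible by
$q^{k-\lvert\kappa\rvert}$. So the Gaussian integer
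$\mu_0^d\,\beta'^{\,L}\,\partial^\kappa F(z,\gamma)$ is either zero or of absolute value at least
$q^{(1-\sigma/2)k}$. On the other hand, by \eqref{eqn:range}, its absolute value is at most
$$
2^d\,\lVert F\rVert\,q^{(1-\sigma)d}\,\lvert\beta\rvert^{\eta n}
\le e^{O(k)}\,q^{(1-3\sigma/4)k+1}\,q^{\sigma k/8}<q^{(1-\sigma/2)k}.
$$
Hence $\partial^\kappa F(z,\gamma)=0$. This holds in particular for all
$\lvert\kappa\rvert\le\sigma d/4$.

\medskip
We may now apply Proposition~\ref{prop:zero}. In case (a), we have
$k\log q\le n\log\lvert\beta\rvert\ll k$, which is false for large $q$. In case (b),
\eqref{eqn:range} gives $\lvert t\rvert\le 3C\log q<n$. Then $w\ne0$, since otherwise $t$ would
vanish too, and we contradict \eqref{eqn:norelation}.
\end{proof}

%------------------------------
\section{The determinant method and proofs of Theorems~\ref{thm:main}, \ref{thm:count}
and~\ref{thm:minus}}\label{sec:proofs}
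%------------------------------

\begin{prop}\label{prop:det}
The primes $q$ for which \eqref{eqn:super} has a solution with $n$ an odd prime and $k\ge 2$
form a negligible set.
\end{prop}
\begin{proof}
Fix $0<\eps<1$, let $X$ be large, and suppose $q\le X$. Put $I=\lceil 6/\eps\rceil$ and
$J=\lceil X^\eps\rceil$. The case $(n,k)=(3,2)$ is a Pell equation. Apart from this,
Theorem~\ref{thm:ST} leaves finitely many solutions with $n\le I$. After discarding $O_\eps(1)$
further primes, we may assume by Proposition~\ref{prop:upper} that
$$
I<n\le X^\eps, \qquad k\le X^\eps \; \; \mbox{ and } \; \; a\le X^J.
$$
Choose a prime $p$ with $X^\eps<p\le 2X^\eps$ and discard $q=p$, so that $p\nmid kq$. Sort the
solutions into $O(X^{4\eps})$ classes according to $n$, $k$, the sign in \eqref{eqn:super}, and
the residues of $a$ and $q$ modulo $p$. It suffices to show that each class has
$O_\eps(X^{2\eps})$ members.

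Fix a member $(a_0,q_0)$ of a class. For any member $(a,q)$, the ratio $q/q_0$ is the unique
$k$-th root of $f_n(a)/f_n(a_0)$ in $1+p\Z_p$. By the binomial theorem, $q=\psi(a-a_0)$ for a
power series $\psi\in\Z_p[[T]]$ depending only upon the class and $(a_0,q_0)$.

Consider the $N=I^2J$ monomials $a^jq^l$ with $0\le j<I$ and $0\le l<IJ$, and the determinant of
their values at any $N$ members of the class. Each monomial is a power series over $\Z_p$ in
$a-a_0$, and $p\mid a-a_0$. On expanding, only those terms survive in which the $N$ members
contribute distinct powers of $a-a_0$. The determinant is therefore an integer divisible by
$p^{N(N-1)/2}$. Its absolute value is at most $(NX^{2IJ})^N$, whereas
$$
p^{(N-1)/2}\ge X^{3IJ-1}>NX^{2IJ}.
$$
So all these determinants vanish. It follows that the class lies on a curve $G(T,U)=0$, where
$G\ne0$, $\deg_TG<I$ and $\deg_UG<IJ$.

The class also lies on the curve $U^k\mp f_n(T)=0$, of degree at most $X^\eps$. This curve is
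irreducible over $\C$, by Eisenstein's criterion at a simple root of $f_n$. Its degree in $T$ is
$n-1\ge I$, so its equation does not divide $G$. By B\'ezout's theorem, the class has at most
$2IJX^\eps\ll_\eps X^{2\eps}$ members.
\end{proof}

\subsection*{Proofs of Theorems~\ref{thm:main} and~\ref{thm:minus}}
Exclude $q=2$ and $3$, the primes for which $(q^2-1)/3$ is a square, and the primes of
Propositions~\ref{prop:neven} and~\ref{prop:det}. Together these form a negligible set. If $n$
is even, then Section~\ref{sec:neven} places us in case (i). If $n$ is odd, then $\alpha=2k$
and $y$ is odd; for \eqref{eqn:minus} the parity of $y$ is a hypothesis, and for
\eqref{eqn:plus} it follows upon reducing modulo $4$. Lemma~\ref{lem:reduction} gives a solution
of \eqref{eqn:super}, necessarily with $k=1$, and we are in case (ii). Conversely, the formulae
in (i) and (ii) satisfy the relevant equation. In each case $q\nmid y$, and hence $q\nmid x$.
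\qed

\subsection*{Proof of Theorem~\ref{thm:count}}
By the upper bound sieve \cite[Theorem 5.3]{HR}, a fixed irreducible quadratic polynomial takes
$O(X^{1/2}/\log X)$ prime values up to $X$. This accounts for the primes $2y^2-1$ and $3a^2-1$ in
Theorem~\ref{thm:main}. Case (i) with $m\ge 3$ contributes $O(X^{1/3}\log X)$ primes. In case
(ii) with $n\ge 5$, we have $n\ll\log X$ and $a\ll X^{1/4}$. This follows from
Lemma~\ref{lem:size} if $n\ge n_1$, and from $\deg f_n\ge 4$ for the finitely many smaller $n$.
Thus only $O(X^{1/2}/\log X)$ primes $q\le X$ admit a solution with $\alpha n$ even.

Now suppose that $\alpha=2k+1$, that $y$ and $n$ are odd, and that some prime factor $p$ of $n$
does not divide the class number of $\Q(\sqrt{-q})$. If $p\ge 5$, then $q=19$, by a theorem of
Arif and Abu Muriefah in the corrected form of \cite[Section 11]{BS}. If $p=3$ and $q\ge 5$, then
the coprime factors $x\pm q^k\sqrt{-q}$ of $y^n$ are cubes, say
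$$
x+q^k\sqrt{-q}=\left(\frac{a+b\sqrt{-q}}{2}\right)^3, \qquad a,b\in\Z.
$$
Hence $8q^k=b(3a^2-qb^2)$. Here $q\nmid a$, as $q\nmid y$, and so $b=b_0q^k$ with $b_0\mid 8$.
Therefore $b_0^2q^\alpha=3a^2-8/b_0$. Reduction modulo $8$ leaves only $b_0=\pm1,\pm2$, so that
$q^\alpha=3c^2\pm8$ or $3c^2\pm1$ for some integer $c$. By Theorem~\ref{thm:ST}, there are
finitely many solutions with $\alpha\ge 3$. By the sieve, $O(X^{1/2}/\log X)$ primes $q\le X$
arise from $\alpha=1$.
\qed

%------------------------------
\section{Concluding remarks}
%------------------------------

We expect that the only primes for which \eqref{eqn:plus} has a solution with $\alpha\ge 3$ and
$\alpha n$ even are $2$, $3$ and $23$. Our argument does not show that there are finitely many
such primes, because Proposition~\ref{prop:upper} is compatible with solutions of
\eqref{eqn:super} in which $k$ is fixed and $n$ grows.

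The parity hypothesis enters through a factorization over $\Q$ or $\Q(i)$, in which the
primality of $q$ forces one factor to be trivial. For fixed exponents, the solutions then lie on
a single curve as $q$ varies. In the two cases left by Theorem~\ref{thm:count}, the
factorization takes place in $\Q(\sqrt{-q})$ and leads to Thue--Mahler equations that change
with $q$. We have found no substitute for the curve in those cases, nor for \eqref{eqn:minus}
when $y$ is even and $n$ is odd.

\end{document}
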